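\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title{The genuine unitary dual of complex spin groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wong--Zhang classification of the genuine irreducible unitary representations of $Spin(m,\CC)$. It treats even and odd $m$ together, and it includes the unitarity of the unipotent representations of Brega and Barbasch.
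\end{abstract}

\maketitle

\section{Introduction}

\subsection{The unitary dual}
Let $G=Spin(m,\CC)$, $m\ge3$, regarded as a real Lie group. An irreducible representation of $G$ is \emph{genuine} if it is nontrivial on the kernel of $G\to SO(m,\CC)$. Vogan \cite{V86} found the unitary dual of $GL(n,\CC)$, and Barbasch \cite{B89} found that of the complex orthogonal and symplectic groups. The genuine part of the unitary dual of $G$ was determined by Wong and Zhang \cite{WZ}.

Their proof first reduces the problem by bottom layer $K$-types, by Vogan's classification, and by passing to integral root systems. It then follows chains of intertwining operators through several families of parameters, separately for even and odd $m$, and settles the last cases with the software \texttt{atlas}. The proof below needs none of these steps.

\subsection{Unipotent representations}
Besides characters and Stein's complementary series, the classification involves a family of genuine \emph{unipotent representations}, due to Brega \cite{Br99} for even $m$ and to Barbasch \cite[Section 7]{B17} for odd $m$. For us the term is only a name for the explicit modules of Definition \ref{def-unip}. Their relation to nilpotent orbits is studied in \cite[Appendix B]{WZ} and, more recently, in \cite{TWZ}.

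In \cite{WZ} the unitarity of these modules is quoted from \cite{Br99} and \cite{B17}. Brega obtains it from the irreducibility of certain induced modules, which rests on associated varieties and a multiplicity one theorem. We keep his plan, but prove the irreducibility directly.

\subsection{Main results}
\begin{theorem}[\cite{WZ}; see Theorem \ref{thm-main}]\label{thm-intro}
Up to an outer automorphism when $m$ is even, the genuine irreducible unitary representations of $Spin(m,\CC)$ are exactly the lowest $K$-type subquotients of the modules parabolically induced from a tensor product of
\begin{enumerate}
\item[(i)] genuine unitary characters of groups $\widetilde{GL}(k,\CC)$;
\item[(ii)] Stein complementary series of groups $\widetilde{GL}(2k,\CC)$, twisted by genuine unitary characters;
\item[(iii)] at most one genuine unipotent representation of a group $Spin(m',\CC)$, $m'\equiv m \pmod 2$.
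\end{enumerate}
\end{theorem}

We also recover the explicit unitarity criteria of \cite[Sections 3 and 7]{WZ}, and the fact that for spinor lowest $K$-type the spin-relevant $K$-types detect non-unitarity.

Both halves of the proof study the Casimir eigenvalues on $\pi\otimes F$, for a finite-dimensional holomorphic module $F$. Taking $F$ to be the spin module gives the irreducibility statement. Taking $F=\Lambda^k\CC^m$ gives a lower bound on the eigenvalues when $\pi$ is unitary, and one residue computation shows that every Hermitian parameter outside the list violates such a bound, possibly after induction to a larger group.

Several ideas are borrowed. Enlarging a parameter by Stein series is used in \cite{Br99} and \cite{WZ}. Comparing lengths of infinitesimal characters in $\pi\otimes F$ is the idea behind Vogan's weak unipotence \cite{V84}. Our eigenvalue bound is in the spirit of Parthasarathy's Dirac inequality, and similar adjointness computations underlie the unitary functors of Ciubotaru--Trapa \cite{CT} and Chan--Wong \cite{CW}. Shifting an intertwining operator by a finite-dimensional module is a device of Vogan--Wallach \cite{VW}, and ratios of $c$-functions are familiar as coefficients of Pieri formulas; see for instance \cite{vDE}.

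\subsection{Structure of the manuscript}
Section \ref{sec-prelim} lists the standard facts that we quote. Section \ref{sec-main} states the precise theorem and proves its combinatorial part. Unitarity is proved in Section \ref{sec-unit}. Section \ref{sec-int} computes a trace by means of intertwining operators, and Section \ref{sec-non} uses it to show that the list is complete.

\section{Preliminaries}\label{sec-prelim}

\subsection{Representations for complex groups}
Put $n=\lfloor m/2\rfloor$. Let $K$ be a maximal compact subgroup of $G$, let $H$ be the complexification of a maximal torus of $K$, and let $W$ be the Weyl group. Weights lie in $\CC^n$, with the standard bilinear form $(\ ,\ )$ and basis $e_i$. We write $e_I=\sum_{i\in I}e_i$. The $K$-type with extremal weight $\mu$ is $\cV_\mu$.

For an integral weight $\mu$ and $\nu\in\CC^n$, let $X(\mu,\nu)$ be the Harish-Chandra module obtained by normalized induction from the character $h\mapsto h^{(\nu+\mu)/2}\,\bar h^{(\nu-\mu)/2}$ of a Borel subgroup $B=HN$. A $K$-type occurs in it as many times as it contains the weight $\mu$. So $\cV_\mu$ occurs once, and we let $J(\mu,\nu)$ be the irreducible subquotient containing it.

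\begin{proposition}[Zhelobenko; see \cite{D75}, {\cite[Section 2]{B89}}]\label{prop-class}
Every irreducible Harish-Chandra module is some $J(\mu,\nu)$. This module does not depend on $B$, and two parameters give the same module if and only if they are $W$-conjugate. The Hermitian dual of $J(\mu,\nu)$ is $J(\mu,-\bar\nu)$.
\end{proposition}

The same notation applies to Levi subgroups $L\supseteq H$. By induction in stages, the parabolically induced module $\Ind J_L(\mu,\nu)$ is a subquotient of $X(\mu,\nu)$, and its lowest $K$-type subquotient is $J(\mu,\nu)$.

The complexified Lie algebra of $G$ is the sum of a holomorphic and an antiholomorphic copy of $\mathfrak{so}(m,\CC)$. Let $\cZ$ be the center of the enveloping algebra of the \emph{holomorphic} copy. Its characters are written $z\mapsto z(\lambda)$, with $\lambda\in\CC^n/W$. It acts on $X(\mu,\nu)$ by
\[\lambda=\hf(\mu+\nu).\]
We normalize the Casimir element $C\in\cZ$ so that $C(\lambda)=(\lambda,\lambda)$. Thus
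\begin{equation}\label{eq-shift}
C(\lambda+\omega)-C(\lambda)=(\mu+\nu,\omega)+(\omega,\omega).
\end{equation}

\subsection{Intertwining operators}
Let $\bar B=H\bar N$ be opposite to $B$. For $\re\nu$ strictly dominant, the integral $M\psi(g)=\int_{\bar N}\psi(\bar ng)\,d\bar n$ intertwines the modules $X(\mu,\nu)$ induced from $B$ and from $\bar B$. Restrict functions to $K$, so that both modules live on one space, independent of $\nu$. With suitable Haar measure, $M$ then acts on $\cV_\mu$ by the scalar
\begin{equation}\label{eq-c}
\mathbf c(\mu,\nu)=\prod_{\alpha>0}\frac{1}{(\nu,\check\alpha)+|(\mu,\check\alpha)|}.
\end{equation}
Indeed, $M$ is a product of rank one operators \cite[Chapter VII]{K86}, and the one for $\alpha$ acts on $\cV_\mu$ by $\int_\CC(1+|z|^2)^{-1-s/2}\,d^2z=2\pi/s$, where $s=(\nu,\check\alpha)+|(\mu,\check\alpha)|$.

\subsection{Hermitian forms}\label{sec-forms}
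An irreducible module carries a nonzero invariant Hermitian form if and only if it is its own Hermitian dual, and the form is unique up to a real scalar. We normalize it to be positive on the lowest $K$-type.

If $\sigma=J_L(\mu,\nu)$ is Hermitian, integration over $K$ gives a nondegenerate invariant form on $\Ind\sigma$. Its restriction to the submodule generated by $\cV_\mu$ descends to the form on $J(\mu,\nu)$. By Frobenius reciprocity, it is positive definite on the isotypic part of a $K$-type $\cV$ if and only if the form on $\sigma$ is so on all the $K\cap L$-types of $\cV$. In particular, the induced form is positive definite if and only if $\sigma$ is unitary, and then $J(\mu,\nu)$ is unitary.

\subsection{Strings}\label{sec-strings}
A Levi subgroup $L$ of $G$ is a product of double covers $\widetilde{GL}(k_i,\CC)$ and a group $Spin(m',\CC)$, with the kernels of the coverings identified. Its genuine irreducible modules are tensor products of genuine modules of the factors. The irreducible finite-dimensional module of $L$ with lowest weight $h\mapsto h^\beta\bar h^{\beta'}$ is
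\begin{equation}\label{eq-fd}
J_L(\beta-\beta',\ \beta+\beta'-2\rho_L).
\end{equation}

A \emph{string} is a set $[a,b]=\{a,a+2,\dots,b\}\subset\CC$; its \emph{center} is $(a+b)/2$. For integers $k,l\ge0$ we put
\[(k;l)=[\hf-2l,\ 2k-\tfrac32].\]
This string has length $k+l$ and center $k-l-\frac12$. We need three kinds of inducing modules.
\begin{itemize}
\item The character $(\det/|\det|)^r|\det|^s$ of $\widetilde{GL}(k,\CC)$. Here $\mu=(r,\dots,r)$, and $\nu$ is the string of length $k$ with center $s$.
\item The (twisted) Stein complementary series of $\widetilde{GL}(2k,\CC)$. It is induced from two such characters with the same $r$ and $k$ and with centers $s$ and $-\bar s$, where $0<|\re s|<1$. It is irreducible and unitary \cite{S67}. For $r=s=\frac12$ we call it $\St_k$; then $\nu$ consists of $\pm\frac12,\pm\frac32,\dots,\pm(k-\frac12)$, each once.
\item The antiholomorphic (half-)spin module of $Spin(m',\CC)$, with $\beta=0$ and $\beta'=-(\frac12,\dots,\frac12)$. Here $\mu=(\frac12,\dots,\frac12)$, and $\nu$ is $-(k;0)$ if $m'=2k$, and $(0;k)$ if $m'=2k+1$. We call this $\nu$, which may be empty, a \emph{tail}.
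\end{itemize}

\begin{lemma}\label{lem-tensor}
Let $F$ be a finite-dimensional holomorphic $G$-module.
\begin{enumerate}
\item[(a)] $X(\mu,\nu)\otimes F$ has a filtration with one quotient for each weight $\omega$ of $F$, a direct sum of $\dim F_\omega$ copies of $X(\mu+\omega,\nu+\omega)$.
\item[(b)] Let $\sigma=J_L(\mu,\nu)$, written as in \eqref{eq-fd}, be a character times an antiholomorphic module. Then $(\Ind\sigma)\otimes F$ is filtered by subquotients of the modules $X(\mu+\omega,\nu+\omega)$, where $\omega$ runs over the lowest weights of the $L$-constituents of $F$. Such an $\omega$ is weakly increasing along the string $a,a+2,\dots,b$ of each $\widetilde{GL}$ factor.
\end{enumerate}
\end{lemma}
\begin{proof}
Use $(\Ind\sigma)\otimes F=\Ind(\sigma\otimes F)$, and filter $F$ so that the unipotent radical acts trivially on the quotients. In (b), if $F'$ is an irreducible holomorphic $L$-module with lowest weight $\omega$, then $\sigma\otimes F'$ is irreducible, and equals $J_L(\mu+\omega,\nu+\omega)$ by \eqref{eq-fd}.
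\end{proof}

\section{The main theorem}\label{sec-main}

\subsection{Statement of the main theorem}
The module $J(\mu,\nu)$ is genuine when $\mu\in(\frac12+\ZZ)^n$. Using $W$, and an outer automorphism if $m$ is even, we may assume
\begin{equation}\label{eq-mu}
\mu_1\ge\dots\ge\mu_n\ge\hf .
\end{equation}
The parameter is then recorded by the multiplicities
\[f_r(z)=\#\{i:\ \mu_i=r,\ \nu_i=z\},\qquad r=\hf,\tfrac32,\dots,\quad z\in\CC .\]
The stabilizer of $\mu$ in $W$ consists of permutations. So $J(\mu,\nu)$ is Hermitian if and only if $f_r(z)=f_r(-\bar z)$ for all $r$ and $z$. For integers $p\ge1$ put
\[c_p=f_{1/2}(p-\hf),\qquad \varepsilon_p=\begin{cases}1&\text{if }p\equiv m\pmod 2,\\0&\text{otherwise.}\end{cases}\]
Adjoining the parameter of $\St_k$ raises each of $c_1,\dots,c_k$ by one and leaves the other $c_p$ unchanged.

\begin{definition}\label{def-unip}
Let $x=(x_1\ge x_2\ge\cdots)$ and $y=(y_1\ge y_2\ge\cdots)$ be partitions, extended by zeros, and let $\mathcal N$ be the multiset $\bigcup_i(x_i;y_i)$. Put
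\[\pi(x,y)=J\big((\hf,\dots,\hf),\ \mathcal N\cup-\mathcal N\big),\]
a module for the group $Spin(m',\CC)$ of rank $2|\mathcal N|$ with $m'\equiv m\pmod2$. We say that $x$ and $y$ {\bf interlace} if, for all $i$,
\begin{equation}\label{eq-inter}
\begin{aligned}
&x_i\ge y_i\ \text{ and }\ y_i+1\ge x_{i+1}&&(m\text{ even}),\\
&y_i+1\ge x_i\ \text{ and }\ x_i\ge y_{i+1}&&(m\text{ odd}).
\end{aligned}
\end{equation}
With $k=\#\{i:x_i+y_i>0\}$, we call $\pi(x,y)$ {\bf unipotent} if
\begin{equation}\label{eq-strict}
\begin{aligned}
&x_1>y_1\ge x_2>y_2\ge\dots\ge x_k>y_k&&(m\text{ even}),\\
&y_1\ge x_1>y_2\ge x_2>\dots>y_k\ge x_k&&(m\text{ odd}).
\end{aligned}
\end{equation}
\end{definition}

Conditions \eqref{eq-inter} are the unitarity criteria of \cite{WZ}, and \eqref{eq-strict} is their description of the representations of Brega and Barbasch. Following \cite{WZ}, call a $K$-type \emph{spin-relevant} if all coordinates of its highest weight lie in $\{\pm\frac12,\pm\frac32\}$.

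\begin{theorem}\label{thm-main}
For a genuine module $\pi=J(\mu,\nu)$ satisfying \eqref{eq-mu}, the following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is unitary.
\item[(b)] $\pi$ is Hermitian, and
\begin{itemize}
\item[(b1)] $f_r(b)\le f_r(a)$ whenever $a-b\in2\ZZ$ and $|\re a|\le|\re b|$, except possibly when $r=\frac12$ and $a\in\frac12+\ZZ$;
\item[(b2)] $c_{p+2}\le c_p$ and $c_{p+1}\le c_p+\varepsilon_p$ for all $p\ge1$.
\end{itemize}
\item[(c)] $\pi$ is the lowest $K$-type subquotient of a module induced from unitary characters, Stein complementary series, and at most one unipotent $\pi(x,y)$.
\end{enumerate}
If $\mu=(\frac12,\dots,\frac12)$ and $\pi$ is Hermitian but not unitary, then its form is negative on some vector of a spin-relevant $K$-type.
\end{theorem}

\begin{example}
For $Spin(16,\CC)$, the pair $x=(4)$, $y=\emptyset$ has $c=(1,0,1,0,1,0,1)$ and is unitary. The pair $x=(2,2)$, $y=\emptyset$ has $c=(2,0,2)$ and violates $c_3\le c_2+1$. The parameter $\mu=(\frac12,\frac12)$, $\nu=(\frac32,-\frac32)$ has $c=(0,1)$. It is not unitary for $Spin(4,\CC)$, but it is for $Spin(5,\CC)=Sp(4,\CC)$, where it gives the odd oscillator representation.
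\end{example}

\subsection{Proof that (b) implies (c)}
Fix $r$ and a class $\Gamma\in\CC/2\ZZ$ not excepted in (b1). For $l\ge1$, the level set $\{z\in\Gamma:f_r(z)\ge l\}$ consists of all $z\in\Gamma$ with $|\re z|$ at most some bound. So it is empty, or it is a string whose center $s$ has $|\re s|<1$. The map $z\mapsto-\bar z$ matches the level sets in $\Gamma$ with those in $-\bar\Gamma$. If $\Gamma=-\bar\Gamma$, then $\re s=0$ and each string gives a unitary character. Otherwise $\re s\ne0$, and each matched pair gives a Stein series.

There remain the coordinates with $\mu_i=\frac12$ and $\nu_i\in\frac12+\ZZ$. Since $c_{p+2}\le c_p$, there are partitions $x,y$ with
\[c_{2k-1}=\#\{i:x_i\ge k\},\qquad c_{2k}=\#\{i:y_i\ge k\},\]
and these coordinates form the parameter of $\pi(x,y)$. On transposing partitions, the inequalities $c_{p+1}\le c_p+\varepsilon_p$ become exactly \eqref{eq-inter}.

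If \eqref{eq-strict} fails, one of the inequalities \eqref{eq-inter} is an equality involving entries $x_i,y_l$ that are not both zero. Then $(x_i;y_l)$ has center $\pm\frac12$, so deleting these two entries splits off the parameter of $\St_{x_i+y_l}$. The shorter partitions still interlace, because $x$ and $y$ are non-increasing. Repeating this step, we reach \eqref{eq-strict}. \qed

\section{Proof of unitarity}\label{sec-unit}

\begin{proposition}\label{prop-irr}
Let $\mu=(\frac12,\dots,\frac12)$. Let $\nu$ be real, with $\sum\nu_i=0$, and suppose that it is the union of a tail and of strings with centers $\ge-\frac12$. Let $Y$ be induced from the corresponding characters and antiholomorphic spin module. If a nonzero subquotient $Y'$ of $Y$ carries a nondegenerate invariant Hermitian form, then $Y'=J(\mu,\nu)$.
\end{proposition}

\begin{proof}
Let $S$ be the holomorphic spin module of dimension $2^n$, with weights $(\pm\frac12,\dots,\pm\frac12)$. By Lemma \ref{lem-tensor}(b), every character of $\cZ$ in $Y\otimes S$ has the form $\lambda+\omega$ with $\omega=-\mu+e_I$. Here $I$ consists of an upper segment of each string and, for even $m$, possibly the entry $-\frac12$ of the tail. A nonempty upper segment has mean at least $-\frac12$, so \eqref{eq-shift} gives
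\begin{equation}\label{eq-weak}
C(\lambda+\omega)-C(\lambda)=\sum_{i\in I}(\nu_i+\hf)\ge0.
\end{equation}

Let $J(\mu',\nu')$ be a composition factor of $Y'$, with $\mu'$ dominant. It is genuine. Also $\lambda'=\frac12(\mu'+\nu')$ lies in $W\lambda$, so $\nu'$ is real. Let $\omega'$ be the weight of $S$ with $\omega_i'=-\frac12\operatorname{sgn}\mu_i'$. As $Y'$ is Hermitian, $J(\mu',-\nu')$ is also a composition factor. It has the same lowest $K$-type, so in determining $\mu'$ we may assume $(\nu',\omega')\le0$.

The weight $\mu'+\omega'$ is dominant and the summands of $S$ are minuscule, so $\cV_{\mu'+\omega'}$ occurs in $\cV_{\mu'}\otimes S\subseteq J(\mu',\nu')\otimes S$. Adding any other weight of $S$ to $\mu'$ gives a longer vector than $\mu'+\omega'$. So in the filtration of Lemma \ref{lem-tensor}(a) this $K$-type occurs only in $X(\mu'+\omega',\nu'+\omega')$. Hence the character $\lambda'+\omega'$ occurs in $Y\otimes S$, and \eqref{eq-weak} gives
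\[0\le C(\lambda'+\omega')-C(\lambda')=(\mu'+\nu',\omega')+\frac n4\le\frac12\sum_{i=1}^n\Big(\frac12-|\mu_i'|\Big).\]
Thus all $|\mu_i'|=\frac12$. Since $\cV_{\mu'}$ occurs in $X(\mu,\nu)$, it contains the weight $\mu$, and so $\cV_{\mu'}=\cV_\mu$. Every composition factor of $Y'$ therefore contains $\cV_\mu$, which occurs only once in $Y$.
\end{proof}

\begin{theorem}\label{thm-unit}
If $x$ and $y$ interlace, then $\pi(x,y)$ is unitary.
\end{theorem}

\begin{proof}
Since $(k;l)=(k;0)\cup(0;l)$, we can regroup $\mathcal N\cup-\mathcal N$ as
\begin{align*}
&\bigcup_i\,(x_i;y_i)\ \cup\ \bigcup_i-(x_{i+1};y_i)\ \cup\ -(x_1;0)&&(m\text{ even}),\\
&\bigcup_i\,(x_i;y_{i+1})\ \cup\ \bigcup_i-(x_i;y_i)\ \cup\ (0;y_1)&&(m\text{ odd}).
\end{align*}
The last term is a tail, and \eqref{eq-inter} says exactly that the other strings have centers $\ge-\frac12$.

Choose a tensor product $\sigma$ of modules $\St_k$ such that adjoining its parameter makes the sequence $(c_p)$ non-increasing; for instance, take $c_{k+1}$ copies of $\St_k$ for each $k$. The enlarged parameter $(\mu^+,\nu^+)$ is then a union of parameters of modules $\St_k$. Hence $J(\mu^+,\nu^+)$ is unitary.

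The strings of $\sigma$ have centers $\pm\frac12$. So, by induction in stages, the Hermitian module $\Ind(\sigma\otimes\pi(x,y))$ is a subquotient of a module $Y$ as in Proposition \ref{prop-irr}. It therefore equals $J(\mu^+,\nu^+)$, and the induced form is positive definite. By Section \ref{sec-forms}, $\pi(x,y)$ is unitary.
\end{proof}

Since induction preserves unitarity, this proves that (c) implies (a) in Theorem \ref{thm-main}.

\section{Intertwining operators}\label{sec-int}

\subsection{A trace on the lowest $K$-type}
Fix a genuine $\mu$ as in \eqref{eq-mu}, a value $r$ of its coordinates, and an integer $j$ with $1\le j\le|R|$, where
\[U=\{i:\mu_i>r\},\qquad R=\{i:\mu_i=r\}.\]
From now on $I$ denotes a subset of $R$ with $|I|\le j$. Put
\[F=\Lambda^{|U|+j}\CC^m,\qquad \omega_I=-e_U-e_I,\qquad \tau=\cV_{\mu+\omega_I}\ \text{ for any $I$ with }|I|=j.\]
The module $F$ is self-dual. Its weights have coordinates in $\{0,\pm1\}$, with at most $|U|+j$ of them nonzero. We fix $K$-invariant inner products, and write $v_\gamma$ for a unit vector of extremal weight $\gamma$.

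\begin{lemma}\label{lem-weights}
\begin{enumerate}
\item[(a)] If $\omega$ is a weight of $F$ and $\mu+\omega$ is a weight of $\tau$, then $\omega=\omega_I$ for some $I$.
\item[(b)] If $|I|=j$, then $v_\mu\otimes v_{\omega_I}\in\cV_\mu\otimes F$ has a nonzero $\tau$-isotypic component.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For any set $A$ of indices, $\sum_{i\in A}|\mu_i+\omega_i|$ is at most the sum of the $|A|$ largest absolute values of the coordinates of an extremal weight of $\tau$. Taking $A=U$ gives $\omega_i=-1$ on $U$. So $\omega$ has at most $j$ other nonzero coordinates. If $r>\frac12$, then $A=U\cup R$ gives $\sum_{i\in R}\omega_i\le-j$. If $r=\frac12$, then $A=U\cup\{i\}$ gives $\omega_i\le0$ for each $i\in R$. In both cases $\omega$ has the stated form.

(b) Let $\mathfrak l+\mathfrak u$ be the standard parabolic subalgebra with
\[\mathfrak l=\begin{cases}\mathfrak{gl}(|U|)\times\mathfrak{gl}(E)\times\mathfrak{so}(m-2|U|-2|R|),\quad E=\CC^{|R|},&\text{if }r>\frac12,\\
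\mathfrak{gl}(|U|)\times\mathfrak{so}(E),\quad E=\CC^{m-2|U|},&\text{if }r=\frac12.\end{cases}\]
By duality, we must show that $v=v_{\mu+\omega_I}\otimes v_{-\omega_I}\in\tau\otimes F$ has a nonzero $\cV_\mu$-component. Now $v$ lies in the $\mathfrak l$-module $\tau^{\mathfrak u}\otimes(\det\otimes\Lambda^jE)$, which is killed by $\mathfrak u$. So it suffices to give an $\mathfrak l$-map from this module to $\cV_\mu^{\mathfrak u}$ that does not kill $v$. Only the factor of $\mathfrak l$ acting on $E$ matters. For $r>\frac12$, use the contraction $\det^r\otimes\Lambda^jE^*\otimes\Lambda^jE\to\det^r$. For $r=\frac12$, use Clifford multiplication by $\Lambda^jE$: the creation operators indexed by $I$ take the spinor of weight $(\frac12,\dots,\frac12)-e_I$ to the spinor of weight $(\frac12,\dots,\frac12)$.
\end{proof}

For a Harish-Chandra module $X$ put $\cH(X)=\Hom_K(\tau,X\otimes F)$. This is a finite-dimensional $\cZ$-module, and $\cH$ is exact. Restricting functions to $K$, we view $\cH_\nu=\cH(X(\mu,\nu))$ as a fixed Hilbert space on which $\cZ$ acts polynomially in $\nu$. Let $\pr$ be the orthogonal projection onto $\Hom_K(\tau,\cV_\mu\otimes F)$, and define
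\[\varphi_\nu(z)=\tr(\pr\circ z),\qquad z\in\cZ.\]
The projection onto $\cV_\mu$ preserves all submodules of $X(\mu,\nu)$, and kills every composition factor except $J(\mu,\nu)$. So this trace can be computed on $\cH(J(\mu,\nu))$. In particular, \emph{$\varphi_\nu$ depends only on $J(\mu,\nu)$, and $\varphi_\nu(z)=0$ if $z$ kills $\cH(J(\mu,\nu))$}.

By Lemmas \ref{lem-tensor}(a) and \ref{lem-weights}(a), the characters of $\cZ$ in $\cH_\nu$ are among the $\lambda+\omega_I$. Put $u_i=\lambda_i-\frac12=\frac12(\nu_i+r-1)$ for $i\in R$. As functions of $s$,
\[\sum_{i=1}^n\cosh\big(s(\lambda+\omega_I)_i\big)=\sum_{i=1}^n\cosh\big(s(\lambda+\omega_\emptyset)_i\big)-2\sinh(s/2)\sum_{i\in I}\sinh(su_i).\]
The left side depends only on the $W$-orbit of $\lambda+\omega_I$. So for fixed $\nu$, the character $\lambda+\omega_I$ determines the integers
\begin{equation}\label{eq-count}
\#\{i\in I:u_i=u\}-\#\{i\in I:u_i=-u\},\qquad u\in\CC.
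\end{equation}
Call $\nu$ \emph{generic} if the $2|R|$ numbers $\pm u_i$ are distinct. Then the characters $\lambda+\omega_I$ are distinct, and $\cH_\nu$ is the direct sum of the corresponding eigenspaces, some of which may be zero. If $P_I$ are the projections onto them, then
\begin{equation}\label{eq-pieri}
\varphi_\nu(z)=\sum_IA_I(\nu)\,z(\lambda+\omega_I),\qquad A_I(\nu)=\tr(\pr\circ P_I).
\end{equation}
The functions $A_I$ are holomorphic on the connected set of generic $\nu$.

\subsection{The coefficients}
\begin{proposition}\label{prop-A}
Let $\nu$ be generic.
\begin{enumerate}
\item[(a)] If $\nu_k=\nu_i-2$ for some $i\in I$ and $k\in R\setminus I$, then $A_I(\nu)=0$.
\item[(b)] There is a constant $\kappa>0$, independent of $\nu$ and $I$, such that for $|I|=j$,
\[A_I(\nu)=\kappa\,\Theta_I(\nu)\prod_{i\in I,\ k\in R\setminus I}\frac{\nu_i-\nu_k-2}{\nu_i-\nu_k}.\]
Here $\Theta_I=1$ if $r>\frac12$. If $r=\frac12$, then
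\[\Theta_I(\nu)=\prod\frac{\nu_i+\nu_k-3}{\nu_i+\nu_k-1},\]
taken over $i,k\in I$ with $i<k$ for even $m$, and with $i\le k$ for odd $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As $\{\nu_k,\nu_i\}$ is a string, $J(\mu,\nu)$ is a subquotient of a module induced from a character of the Levi subgroup with roots $\pm(e_i-e_k)$. By Lemmas \ref{lem-tensor}(b) and \ref{lem-weights}(a), each character of $\cZ$ in $\cH(J(\mu,\nu))$ is some $\lambda+\omega_{I'}$ with $(\omega_{I'})_k\le(\omega_{I'})_i$. This excludes $I'=I$. So an element of $\cZ$ acting as $P_I$ on $\cH_\nu$ kills $\cH(J(\mu,\nu))$.

(b) Permuting the coordinates of $\nu$ in $R$ does not change $\varphi_\nu$, so it suffices to treat one $I$. Put $\omega=\omega_I$, and choose $B$ so that $\omega$ is dominant. By analytic continuation we may assume that $\re\nu$ is strictly dominant.

Identify $\psi\otimes v\in X(\mu,\nu)\otimes F$ with the $F$-valued function $\Psi(g)=\psi(g)\,gv$. Then $(M\otimes1)\Psi(g)=\int_{\bar N}\bar n^{-1}\Psi(\bar ng)\,d\bar n$. The vector $v_\omega$ is $N$-invariant, and the functional $\langle\,\cdot\,,v_\omega\rangle$ is $\bar N$-invariant. So we have intertwining maps
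\begin{align*}
\iota&:X_B(\mu+\omega,\nu+\omega)\to X_B(\mu,\nu)\otimes F,&\iota\psi&=\psi\,v_\omega,\\
\xi&:X_{\bar B}(\mu,\nu)\otimes F\to X_{\bar B}(\mu+\omega,\nu+\omega),&\xi\Psi&=\langle\Psi,v_\omega\rangle,
\end{align*}
where the subscript indicates the Borel subgroup. On functions on $K$, they are independent of $\nu$ and adjoint to each other. Since $\langle\bar n^{-1}v_\omega,v_\omega\rangle=1$, the composite $\xi(M\otimes1)\iota$ is the operator $M$ for the parameter $(\mu+\omega,\nu+\omega)$. It acts on the lowest $K$-type $\tau$ by $\mathbf c'=\mathbf c(\mu+\omega,\nu+\omega)$.

Hence, on $\cH_\nu$, the operator $\iota\,\xi\,(M\otimes1)/\mathbf c'$ is an idempotent that commutes with $\cZ$. Its image is the $(\lambda+\omega)$-eigenspace, which is a line because $\dim F_\omega=1$. So it equals $P_I$. As $(M\otimes1)\,\pr=\mathbf c(\mu,\nu)\,\pr$, we get
\[A_I(\nu)=\kappa\,\frac{\mathbf c(\mu,\nu)}{\mathbf c(\mu+\omega,\nu+\omega)},\qquad\kappa=\tr(\pr\,\xi^*\xi\,\pr).\]
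The image of $\cV_\mu\otimes F$ under $\xi$ consists of the functions $k\mapsto\langle kv,v_\mu\otimes v_\omega\rangle$ with $v\in\cV_\mu\otimes F$. It contains $\tau$ by Lemma \ref{lem-weights}(b), so $\kappa>0$.

It remains to apply \eqref{eq-c}. A positive root $\alpha$ with $(\omega,\check\alpha)=d\ge0$ and $(\mu,\check\alpha)=q$ contributes
\[\frac{(\nu,\check\alpha)+d+|q+d|}{(\nu,\check\alpha)+|q|},\]
which is $1$ if $d=0$ or $q+d\le0$. The other roots are:
\begin{itemize}
\item $e_k-e_i$ with $i\in I$ and $k\in R\setminus I$, where $(d,q)=(1,0)$;
\item only for $r=\frac12$, the roots $-e_i-e_k$ and (for odd $m$) $-e_i$ with $i,k\in I$, where $(d,q)=(2,-1)$.
\end{itemize}
These give the stated factors.
\end{proof}

\section{Proof of non-unitarity}\label{sec-non}

We keep the notation of Section \ref{sec-int}. In the next two statements, $\pi=J(\mu,\nu)$ is Hermitian, and its form is assumed positive definite on the sum $\pi_0$ of the isotypic parts of the $K$-types that occur in $\tau\otimes F$.

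\subsection{A Casimir inequality}
\begin{lemma}\label{lem-cas}
If $|I|=j$ and the character $\lambda+\omega_I$ occurs in $\cH(\pi)$, then $\sum_{i\in I}\re\nu_i\le j$.
\end{lemma}

\begin{proof}
Let $(Y_l)$ be an orthonormal basis of the Lie algebra of $K$, normalized so that $\Omega=-\sum Y_l^2$ acts by $(\gamma,\gamma+2\rho)$ on the $K$-type of highest weight $\gamma$. It acts on $\tau$ and $F$ by scalars $\Omega_\tau$ and $\Omega_F$. Let $Y_l'$ be the image of $Y_l$ under the complex structure of the Lie algebra of $G$. The holomorphic component of $Y_l$ is $\frac12(Y_l-\sqrt{-1}\,Y_l')$. So on $\pi\otimes F$,
\begin{align*}
C-C(\lambda)&=\Omega_F-\sum_l\pi(Y_l)\otimes Y_l+\sqrt{-1}\sum_l\pi(Y_l')\otimes Y_l\\
&=\hf\big(\Omega_{\pi\otimes F}+\Omega_F-\Omega_\pi\otimes1\big)+\sqrt{-1}\sum_l\pi(Y_l')\otimes Y_l .
\end{align*}
The last term is skew-Hermitian, since $\pi(Y_l')$ and $Y_l$ are.

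Take a $\tau$-isotypic eigenvector $v\in\pi\otimes F$ of $C$ with eigenvalue $C(\lambda+\omega_I)$. It lies in $\pi_0\otimes F$, so we may assume $\langle v,v\rangle=1$. Then
\[2\re\big(C(\lambda+\omega_I)-C(\lambda)\big)=\Omega_\tau+\Omega_F-\langle(\Omega_\pi\otimes1)v,v\rangle .\]
Let $\beta$ be the highest weight of $\tau$, and put $D=\sum_{i\in U}(\mu_i-1)+jr$. Each $K$-type of $\pi_0$ has highest weight $\beta+\omega$ for some weight $\omega$ of $F$. We have $(\beta,\omega)\le D$ and $(\omega,\omega+2\rho)\le\Omega_F$. So the eigenvalues of $\Omega$ on $\pi_0$ are at most $\Omega_\tau+\Omega_F+2D$, and positivity gives
\[\re\big(C(\lambda+\omega_I)-C(\lambda)\big)\ge-D.\]
Finally, $\sum_{i\in U}\re\nu_i=0$ because $\pi$ is Hermitian. So by \eqref{eq-shift} the left side equals $-D+j-\sum_{i\in I}\re\nu_i$.
\end{proof}

\subsection{Comparing multiplicities}
For $a\in\CC$, put $\varepsilon(a)=\varepsilon_p$ if $r=\frac12$ and $a=\frac12-p$ for an integer $p\ge1$. Otherwise put $\varepsilon(a)=0$.

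\begin{proposition}\label{prop-key}
Let $b=a+2j$ with $\re(a+b)>0$. If $f_r(z)\ge f_r(b)$ for all $z\in[a+2,b]$, then
\[f_r(b)\le f_r(a)+\varepsilon(a).\]
\end{proposition}

\begin{proof}
Suppose that $d=f_r(b)-f_r(a)-\varepsilon(a)-1\ge0$. By hypothesis there are disjoint sets $I_s\subseteq R$, $1\le s\le f_r(b)$, on each of which $\nu$ is the string $[a+2,b]$. The mean of this string has real part greater than $1$. So Lemma \ref{lem-cas} gives a contradiction once we show that the character $\chi=\lambda+\omega_{I_1}$ occurs in $\cH(\pi)$.

\smallskip
\noindent{\bf Step 1: Deformation.}
Let $\nu(t)=\nu+t\theta$ and $\lambda(t)=\frac12(\mu+\nu(t))$. Here $\theta$ vanishes outside $R$, is positive on $R$, takes a constant value $\theta_s$ on each $I_s$, and has no other repeated values on $R$. Then $\nu(t)$ is generic for small $t\ne0$.

Choose $z_0\in\cZ$ that separates the distinct characters among the $\lambda+\omega_I$. Let $P(t)$ be the spectral projection of $z_0$ on $\cH_{\nu(t)}$ for the eigenvalues near $z_0(\chi)$. It is continuous near $t=0$, and $P(0)$ is a polynomial in $z_0$ that projects onto the generalized $\chi$-eigenspace. By \eqref{eq-shift}, $C(\lambda(t)+\omega_{I_s})=g(t)-jt\theta_s$ for a polynomial $g$ independent of $s$. Put
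\[\Phi(t)=\tr\Big(\pr\circ P(t)\circ\Big(\frac{g(t)-C}{j}\Big)^{d}\Big)\quad\text{on }\cH_{\nu(t)}.\]
If $\chi$ does not occur in $\cH(\pi)$, then $P(0)$ kills $\cH(\pi)$, and $\Phi(0)=0$. We will show that $\Phi(0)\neq0$.

\smallskip
\noindent{\bf Step 2: Only the sets $I_s$ contribute.}
For small $t\ne0$, expand $\Phi(t)$ by \eqref{eq-pieri}. The sum runs over the $I$ for which $\lambda+\omega_I$ is the character $\chi$, and these include all the $I_s$. Take $u=\frac12(b+r-1)$ in \eqref{eq-count}. For $i\in I_1$ we have $\re(u_i+u)\ge\frac12\re(a+b)+r>0$, so the integer \eqref{eq-count} equals $1$ for $I_1$. Hence every such $I$ contains an index $i$ with $\nu_i=b$, which is the top of some $I_s$. Now $\nu(t)$ is still a string on $I_s$. So if $A_I(\nu(t))\ne0$, then Proposition \ref{prop-A}(a) forces $I\supseteq I_s$, and therefore $I=I_s$. Thus
\[\Phi(t)=\sum_sA_{I_s}(\nu(t))\,(t\theta_s)^d .\]

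\smallskip
\noindent{\bf Step 3: A residue.}
Let $\Theta(w)$ be the value of $\Theta_I$ on the string $[a+2+w,\,b+w]$. We claim that it has order exactly $\varepsilon(a)$ at $w=0$. This is clear for $r>\frac12$. For $r=\frac12$ the product telescopes to
\[\prod_{k=1}^j\frac{2a+2w+2k-1}{2a+2w+4k-3}\quad(m\text{ even}),\qquad\prod_{k=1}^j\frac{2a+2w+2k-1}{2a+2w+4k-1}\quad(m\text{ odd}).\]
No numerator or denominator vanishes at $w=0$ unless $a=\frac12-p$ for an integer $p\ge1$. In that case $\re(a+b)>0$ gives $p\le j$. So exactly one numerator vanishes, and one denominator vanishes precisely when $p\not\equiv m\pmod2$. This proves the claim.

Now put
\[Q_t(w)=\Theta(w)\prod_{k\in R}\frac{a+w-\nu_k(t)}{b+w-\nu_k(t)}.\]
For small $t\ne0$, its poles near $0$ are simple and lie among the points $w=t\theta_s$. At such a point, the product of the factors with $k\in I_s$ has residue $(-1)^j2j$. A factor with $k\notin I_s$ equals $\prod_{i\in I_s}\frac{\nu_i(t)-\nu_k(t)-2}{\nu_i(t)-\nu_k(t)}$, again by telescoping. So Proposition \ref{prop-A}(b) and Step 2 give
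\[\Phi(t)=\frac{(-1)^j\kappa}{2j}\cdot\frac1{2\pi\sqrt{-1}}\oint Q_t(w)\,w^d\,dw,\]
over a fixed small circle around $0$. Both sides are continuous at $t=0$. The order of $Q_0(w)w^d$ at $w=0$ is $\varepsilon(a)+f_r(a)-f_r(b)+d=-1$. Hence $\Phi(0)\ne0$.
\end{proof}

\subsection{General case}
We now prove that (a) implies (b) in Theorem \ref{thm-main}. Let $\pi$ be unitary. Then Proposition \ref{prop-key} holds for all $r$ and $j$; if $j>|R|$, its hypothesis already forces $f_r(b)=0$.

In (b1), the symmetry $f_r(z)=f_r(-\bar z)$ settles the case $|\re a|=|\re b|$, and lets us assume $\re b>|\re a|$. Suppose $f_r(a)<f_r(b)$, and let $a'$ be the first of $b-2,b-4,\dots,a$ with $f_r(a')<f_r(b)$. Then $\re(a'+b)>0$ and $\varepsilon(a')=0$, which contradicts Proposition \ref{prop-key}.

In (b2), the inequality $c_{p+2}\le c_p$ is the case $r=\frac12$, $a=p-\frac12$, $j=1$ of the proposition. For $c_{p+1}\le c_p+\varepsilon_p$, take $a=\frac12-p$ and $b=p+\frac12$. If $p>1$, first replace $\pi$ by the lowest $K$-type subquotient of the module induced from $\pi$ and $c_{p+1}$ copies of $\St_{p-1}$. The new module is unitary, and $c_p$, $c_{p+1}$ and the parity of $m$ are unchanged. Every element of $[a+2,b]$ now has multiplicity at least $c_{p+1}$, so the proposition applies. This proves (b).

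Finally, let $\mu=(\frac12,\dots,\frac12)$, and assume only that $\pi$ is Hermitian with a form that is positive definite on the spin-relevant $K$-types. Then $\tau$ is a (half-)spin module, so every $K$-type of $\tau\otimes F$ is spin-relevant. The assumption survives induction with $\St_{p-1}$ by Section \ref{sec-forms}, because a spin-relevant $K$-type restricts to spin-relevant types of the smaller spin group. So the argument above still gives (b), and $\pi$ is unitary. This completes the proof of Theorems \ref{thm-main} and \ref{thm-intro}. \qed

\begin{thebibliography}{TWZ}

\bibitem[B89]{B89} D. Barbasch, \emph{The unitary dual for complex classical Lie groups}, Invent. Math. \textbf{96} (1989), 103--176.

\bibitem[B17]{B17} D. Barbasch, \emph{Unipotent representations and the dual pair correspondence}, in: Representation Theory, Number Theory, and Invariant Theory, Progr. Math. \textbf{323}, Birkh\"auser, 2017; arXiv:1609.08998.

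\bibitem[Br99]{Br99} A. O. Brega, \emph{On the unitary dual of $Spin(2n,\CC)$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 403--415.

\bibitem[CW]{CW} K. Y. Chan and K. D. Wong, \emph{On the Lefschetz principle for $\mathrm{GL}(n,\CC)$ and $\mathrm{GL}(m,\mathbb{Q}_p)$}, arXiv:2305.15766.

\bibitem[CT]{CT} D. Ciubotaru and P. E. Trapa, \emph{Functors for unitary representations of classical real groups and affine Hecke algebras}, arXiv:0906.2378.

\bibitem[vDE]{vDE} J. F. van Diejen and E. Emsiz, \emph{A Pieri formula for Macdonald's spherical functions and polynomials}, arXiv:1009.4482.

\bibitem[D75]{D75} M. Duflo, \emph{Repr\'esentations irr\'eductibles des groupes semi-simples complexes}, in: Analyse harmonique sur les groupes de Lie, Lecture Notes in Math. \textbf{497}, Springer, 1975, 26--88.

\bibitem[K86]{K86} A. W. Knapp, \emph{Representation Theory of Semisimple Groups: An Overview Based on Examples}, Princeton University Press, 1986.

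\bibitem[S67]{S67} E. M. Stein, \emph{Analysis in matrix spaces and some new representations of $SL(N,\CC)$}, Ann. of Math. \textbf{86} (1967), 461--490.

\bibitem[TWZ]{TWZ} W.-Y. Tsai, K. D. Wong and H. Zhang, \emph{Unitary Shimura correspondence for complex classical groups}, arXiv:2608.26795.

\bibitem[V84]{V84} D. A. Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. \textbf{120} (1984), 141--187.

\bibitem[V86]{V86} D. A. Vogan, \emph{The unitary dual of $GL(n)$ over an archimedean field}, Invent. Math. \textbf{83} (1986), 449--505.

\bibitem[VW]{VW} D. A. Vogan and N. R. Wallach, \emph{Intertwining operators for real reductive groups}, Adv. Math. \textbf{82} (1990), 203--243.

\bibitem[WZ]{WZ} K. D. Wong and H. Zhang, \emph{The genuine unitary dual of complex spin groups}, arXiv:2303.10803.

\end{thebibliography}

\end{document}
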